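\documentclass[twoside,10pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exem}[thm]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Rigid modules of finite projective dimension}
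\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Rigid modules, finite projective dimension, finite length,
vanishing of Ext, Gorenstein rings, difference sets}
\subjclass[2020]{Primary: 13D07; Secondary: 13D05, 13D22, 13H10}

\begin{abstract}
Over a regular local ring, a finitely generated module $M$ with
$\Ext^1(M,M)=0$ is free. We show that this theorem of Jothilingam does not
extend to modules of finite projective dimension, even over Gorenstein unique
factorization domains. The examples come from an explicit nonzero module of
finite length, over a ring of positive depth, which has no self-extensions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $R$ be a commutative Noetherian local ring and $M$ a finitely generated
$R$-module. We call $M$ \emph{rigid} if $\Ext^1_R(M,M)=0$. We call it
\emph{Tor-rigid} if, for every finitely generated module $N$, the vanishing of
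$\Tor_i^R(M,N)$ forces that of $\Tor_j^R(M,N)$ for all $j\geq i$.

When $R$ is regular, Jothilingam \cite{Jt} proved that $\Ext^n_R(M,M)=0$
implies $\pd_R M<n$. In particular, rigid modules are free. As with many
theorems on regular rings, one would like to know whether it is enough to
assume that $M$ has finite projective dimension. Jorgensen
\cite[Theorem 2.1]{Jo} showed that it is enough if $M$ is also Tor-rigid. He
asked whether it is enough over complete intersections
\cite[Question 2.7]{Jo}, and proved this for $n=2$. Further cases are treated
in \cite{D,So,KS,AM}. Holanda and Miranda-Neto \cite{HM} consider the question
over all Gorenstein rings, and answer it affirmatively under the additional
hypothesis
\begin{equation}\label{depth-hyp}
\depth \Ext^i_R(M,M)\geq \dim R-n-i \qquad \text{for } 0\leq i\leq \dim R-n.
\end{equation}
Modules of finite projective dimension need not be Tor-rigid, by an example of
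Heitmann \cite{H1}. However, we know of no example in the literature, over any
commutative Noetherian local ring, of a rigid module of finite projective
dimension which is not free.

Such modules exist. The following statement is part of Theorem \ref{main}.

\begin{thm}\label{intro-1}
For all integers $2\leq p\leq d$, there is a Gorenstein local unique
factorization domain $R$ of dimension $d$ and a finitely generated $R$-module
$M$, locally free on the punctured spectrum, such that
$$\pd_R M=p \qquad\text{and}\qquad \Ext^1_R(M,M)=0.$$
\end{thm}

Thus the question has a negative answer over Gorenstein rings, already for
$n=1$, and hypothesis \eqref{depth-hyp} cannot be omitted. The range of $p$ is
the largest possible, since a module of projective dimension one is never
rigid. Our rings are not complete intersections, so we do not decide the
question for the class of rings for which Jorgensen first posed it.

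To obtain $M$, we truncate the free resolution of a finite length module $X$
and dualize. Comparing the truncated complex with its lowest homology in the
derived category shows that $\Ext^i_R(M,M)\cong\Ext^i_R(X,X)$ for $0<i<p$
(Proposition \ref{transfer}). The real work is therefore to find a rigid
module of finite length over a ring of positive depth. Over regular rings and
unramified hypersurfaces there is none: there one has $\Ext^i_R(X,X)\neq 0$
for $X\neq0$ and $0\leq i\leq \grade X$, by \cite{Jt} and \cite{So}.
Theorem \ref{intro-1} rests on the next result, proved below as
Theorem \ref{fl-main}, which shows that this nonvanishing fails over
Gorenstein rings of every positive dimension.

\begin{thm}\label{intro-2}
Let $k$ be an algebraically closed field and $d\geq 1$. Each of the following
classes contains a local ring of dimension $d$ which has a nonzero rigid
module of finite length:
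\begin{enumerate}
\item Cohen-Macaulay domains essentially of finite type over $k$;
\item Gorenstein rings essentially of finite type over $k$;
\item Gorenstein domains with residue field $k$;
\item if $d\geq 2$, Gorenstein unique factorization domains with residue
field $k$.
\end{enumerate}
\end{thm}

Everything comes from one example. In characteristic different from $19$, it
is a module of length $49$ over the homogeneous coordinate ring of $76$ points
in $\mathbb P^{35}$. The multiplication in this ring is governed by the
quadratic residues modulo $19$. Every nonzero class is a difference of two
residues in four ways. This produces enough relations to reduce rigidity to
the fact that a nonzero polynomial of degree at most three cannot have four
roots. No machine computation is involved.

Several other rigid modules have been discovered recently. Pham \cite{Ph} and
Christensen, Gerko and Iyengar \cite{CGI} found nonprincipal rigid ideals in
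one-dimensional Gorenstein domains, disproving a conjecture of Huneke and
Wiegand \cite{HW}. B\"ohmler and Marczinzik \cite{BM} found a nonfree module
over an Artinian Gorenstein ring with no self-extensions in degrees one and
two. All these modules are maximal Cohen-Macaulay of infinite projective
dimension. The examples of \cite{CGI} and \cite{Ph} are the closest to ours.
The former also lives in a graded subring of a polynomial ring over a finite
dimensional algebra, and the latter also depends on an additive property of a
finite set.

Section \ref{sec2} collects the standard facts that we use.
Section \ref{sec3} contains the basic example and the proof that it is rigid.
From it we deduce Theorems \ref{fl-main} and \ref{main} in
Section \ref{sec4}. Section \ref{sec5} draws consequences for Tor-rigidity,
endomorphism rings and the conjecture of Huneke and Wiegand. We discuss the
limits of the construction in Section \ref{sec6}.

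\section{Preliminaries}\label{sec2}

All rings are commutative and Noetherian, and all modules are finitely
generated. For a module or complex over $R$, we write $(-)^*$ for
$\Hom_R(-,R)$. Over a local ring, $\Omega M$ is the first syzygy in a minimal
free resolution of $M$. Tensor powers of algebras and of their modules are
taken over the ground field.

\section*{Preliminaries : Rigid modules and change of rings}

A module $X$ is rigid precisely when every exact sequence
$0\to X\to E\to X\to 0$ splits. This makes it easy to move rigid modules of
finite length from one ring to another.

\begin{lemma}\label{change}
Let $X$ be a module over a ring $S$.
\begin{enumerate}
\item\label{quot} If $X$ is rigid over $S$ and $J\subseteq\Ann X$ is an ideal,
then $X$ is rigid over $S/J$.
\item\label{compl} Let $\n$ be a maximal ideal of $S$. The $S$-modules killed
by a power of $\n$ are the same as the finite length modules over $S_\n$, and
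as those over $\widehat{S_\n}$. If such a module is rigid over one of these
three rings, it is rigid over all of them.
\item\label{kun} If $S$ is a finitely generated algebra over a field and $X$
is rigid, then $X^{\otimes d}$ is rigid over $S^{\otimes d}$ for every
$d\geq 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
An extension of $S/J$-modules is also an extension of $S$-modules, which gives
(\ref{quot}). In (\ref{compl}), the three rings have the same quotients by
powers of $\n$, and in each case the modules in question are closed under
extensions.

For (\ref{kun}), let $F_\bullet$ be a resolution of $X$ by finitely generated
free modules. Then $F_\bullet^{\otimes d}$ is a free resolution of
$X^{\otimes d}$, and
$$\Hom_{S^{\otimes d}}(F_\bullet^{\otimes d},X^{\otimes d})\cong
\Hom_S(F_\bullet,X)^{\otimes d}.$$
By the K\"unneth formula, the first cohomology of this complex is a direct sum
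of tensor products, each having $\Ext^1_S(X,X)$ as a factor.
\end{proof}

We also record the usual obstruction in the top degree.

\begin{lemma}\label{top}
Let $(R,\m)$ be local and $M\neq 0$ a module with $\pd_R M=p<\infty$. Then
$\Ext^p_R(M,M)\neq 0$.
\end{lemma}
\begin{proof}
If $F_\bullet$ is a minimal free resolution of $M$, then $\Ext^p_R(M,M)$ maps
onto $\Hom_R(F_p,M/\m M)\neq 0$.
\end{proof}

\section*{Preliminaries : Canonical ideals and completions}

The next two theorems are used only in Section \ref{sec4}, to improve the ring
once a rigid module has been found.

\begin{thm}[{\cite[Proposition 3.3.18]{BH}}]\label{canonical}
Let $S$ be a Cohen-Macaulay local domain with a canonical module $\omega_S$.
Then $\omega_S$ is isomorphic to an ideal. If $J$ is any proper ideal
isomorphic to $\omega_S$, then $S/J$ is Gorenstein of dimension $\dim S-1$.
\end{thm}

\begin{thm}\label{completions}
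Let $T$ be a complete local ring containing a field.
\begin{enumerate}
\item {\rm(Lech \cite{Le})} If $\depth T\geq 1$, then $T$ is the completion of
a local domain.
\item {\rm(Heitmann \cite{H2})} If $\depth T\geq 2$, then $T$ is the
completion of a local unique factorization domain.
\end{enumerate}
\end{thm}

The use of Heitmann's results on completions to carry examples concerning
$\Ext$ over to unique factorization domains is not new; see for instance
\cite{KLOT}.

\section*{Preliminaries : Quadratic residues}

\textbf{From now on, $k$ is an algebraically closed field, $q\in\{19,23\}$ is
different from the characteristic of $k$, and $I\subset\Z/q$ is the set of
nonzero squares.}

The set $I$ is the classical difference set of Paley \cite{Pa}. We need two of
its properties.

\begin{lemma}\label{paley}
\begin{enumerate}
\item\label{skew} If $i,j\in I$, then $i+j\neq 0$.
\item\label{four} For each nonzero $g\in\Z/q$, there are at least four pairs
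$(i,j)\in I\times I$ with $i-j=g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $q\equiv 3 \pmod 4$, the element $-1$ is not a square, which is
(\ref{skew}). The number of pairs with difference $g$ does not change when $g$
is multiplied by a nonzero square or by $-1$. So it is the same for all
$g\neq 0$, and equals $|I|(|I|-1)/(q-1)=(q-3)/4\geq 4$.
\end{proof}

Since $k$ is infinite, we can choose $\theta_i\in k^\times$ for $i\in I$ so
that the ratios
$$\rho_{ij}=\theta_i/\theta_j$$
attached to the ordered pairs $(i,j)$ with $i\neq j$ are pairwise distinct. We
fix such a choice, and put $\rho_{ii}=1$.

\section{The One-dimensional Construction}\label{sec3}

In this section we build a graded ring $A$ of dimension one and a rigid
$A$-module $X$ of finite length. \textbf{The indices $a,a',c$ always run
through $\{0,1\}$, the indices $i,j$ through $I$, and $g$ through $\Z/q$.}

Let $L$ be the product of four copies of $k[z]/(z^q-1)$, indexed by the pairs
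$(a,c)$, and let $e_{ac}$ be the corresponding idempotents. The elements
$e_{ac}z^g$ form a basis of $L$, and $L\cong k^{4q}$ as a $k$-algebra. Grade
$L[t]$ by the degree in $t$.

\begin{defin}\label{ring-def}
Let $V\subset Lt$ be the span of the elements
$$x_{ai}=\sum_{c}\theta_i^{\,2a+c}\,e_{ac}z^{i}\,t,\qquad
y_{cj}=\sum_{a}\theta_j^{-(2a+c)}\,e_{ac}z^{-j}\,t,$$
and let $A$ be the graded subring
$$A=k\oplus V\oplus Lt^2\oplus Lt^3\oplus\cdots\ \subset\ L[t].$$
\end{defin}

By Lemma \ref{paley}(\ref{skew}), no basis element of $Lt$ occurs in two of
the elements $x_{ai},y_{cj}$. Hence these elements form a basis of $V$. Write
$m^g_{ac}=e_{ac}z^gt^2$ for the basis elements of $A_2$. Then
\begin{equation}\label{product}
x_{ai}\,y_{cj}=\rho_{ij}^{\,2a+c}\,m^{i-j}_{ac}.
\end{equation}
These products span $A_2$ by Lemma \ref{paley}(\ref{four}). Multiplication by
$x_{ai}$ maps $e_{ac}Lt^n$ onto $e_{ac}Lt^{n+1}$, so $A$ is generated by $V$
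as a $k$-algebra.

\begin{defin}\label{module-def}
Let $X=X_0\oplus X_1\oplus X_2$ be the graded vector space with basis
$$u_a\in X_0,\qquad v_i,\ v_{acj}\in X_1,\qquad w_c\in X_2.$$
Let $A_0=k$ act by scalars, and let $A_1$ and $A_2$ act by the rules
\begin{alignat*}{3}
x_{ai}\,u_{a'}&=\delta_{aa'}\,v_i, &\qquad
x_{ai}\,v_j&=0, &\qquad
x_{ai}\,v_{a'cj}&=\delta_{aa'}\delta_{ij}\,w_c,\\
y_{cj}\,u_a&=v_{acj}, &\qquad
y_{cj}\,v_i&=\delta_{ij}\,w_c, &\qquad
m^g_{ac}\,u_{a'}&=\delta_{aa'}\delta_{g0}\,w_c,
\end{alignat*}
where $\delta$ is the Kronecker symbol. Every $y_{cj}$ kills every basis
vector $v$ with three indices, and all products of total degree at least three
are zero.
\end{defin}

\begin{lemma}\label{is-module}
These rules make $X$ a graded $A$-module generated by $u_0$ and $u_1$.
\end{lemma}
\begin{proof}
For reasons of degree, the only identity to check is
$\ell(\ell'u_{a'})=(\ell\ell')u_{a'}$ for basis elements $\ell,\ell'$ of $V$.
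Suppose that $\ell,\ell'$ are $x_{ai},y_{cj}$ in either order. Then both sides
equal $\delta_{aa'}\delta_{ij}w_c$, by \eqref{product} and since
$\rho_{ii}=1$.

Suppose instead that both are $x$'s or both are $y$'s. Then the left side is
zero. The product $\ell\ell'$ is a combination of elements
$m_{ac}^{\pm(i+j)}$ with $i,j\in I$. These act as zero by
Lemma \ref{paley}(\ref{skew}). The assertion about generators is clear from
the rules.
\end{proof}

Let $F$ be the free $A$-module with basis $f_0,f_1$ in degree zero, and let
$N$ be the kernel of the surjection $F\to X$ sending $f_a$ to $u_a$. Then
$N_0=0$, and $N_1$ has the basis
$$p_{ai}=x_{ai}f_{1-a},\qquad r_i=x_{0i}f_0-x_{1i}f_1.$$
From \eqref{product} we obtain the two formulas on which the rest of the
section depends:
\begin{align}
y_{cj}\,p_{ai}&=\rho_{ij}^{\,2a+c}\,m^{i-j}_{ac}f_{1-a},\label{yp}\\
y_{cj}\,r_i&=\rho_{ij}^{\,c}\,m^{i-j}_{0c}f_0
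-\rho_{ij}^{\,2+c}\,m^{i-j}_{1c}f_1.\label{yr}
\end{align}

\begin{rem}\label{three}
Fix $c$ and $g\neq 0$. For any three distinct pairs $(i,j)$ with $i-j=g$, the
corresponding elements $y_{cj}r_i$ span the plane with basis
$m^g_{0c}f_0,\ m^g_{1c}f_1$. Indeed, by \eqref{yr} their coordinates are
proportional to $(1,-\rho_{ij}^2)$, and three distinct elements of $k$ cannot
all have the same square.
\end{rem}

\begin{lemma}\label{linear}
The elements $y_{cj}\kappa$ with $\kappa\in N_1$ span $N_2$, and $N_1$
generates the $A$-module $N$.
\end{lemma}
\begin{proof}
By Definition \ref{module-def}, the space $N_2$ is spanned by elements of
three kinds:
$$m^g_{ac}f_{1-a}\ \ (g \text{ arbitrary}),\qquad
m^0_{0c}f_0-m^0_{1c}f_1,\qquad m^g_{ac}f_a\ \ (g\neq 0).$$
The first kind is obtained from \eqref{yp}, and the second from \eqref{yr}
with $i=j$. The third is obtained from Remark \ref{three} and
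Lemma \ref{paley}(\ref{four}).

For $n\geq 3$ we have $N_n=F_n$. Given $g$, choose $i\in I$ with $i\neq g$.
Then $m^{g-i}_{ac}f_{a'}$ lies in $N_2$, and its product with $x_{ai}$ is a
nonzero multiple of $e_{ac}z^gt^3f_{a'}$. Thus $VN_2=F_3$. Since
$VF_n=F_{n+1}$ for all $n\geq 0$, the lemma follows.
\end{proof}

\begin{thm}\label{basic}
We have $\Ext^1_A(X,X)=0$.
\end{thm}
\begin{proof}
We must show that every $A$-linear map $\phi:N\to X$ extends to $F$. As $N$ is
finitely generated, we may assume that $\phi$ is homogeneous. By
Lemma \ref{linear}, it is determined by its restriction to $N_1$. So $\phi=0$
unless its degree is $1$, $0$ or $-1$. We treat these degrees in turn.

\smallskip
\noindent\emph{Case (i): $\phi$ has degree $1$.}
The space $N_1$ is contained in the span of the linearly independent elements
$x_{ai}f_{a'}$. Extend $\phi:N_1\to X_2$ to a $k$-linear map on this span, say
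$$x_{ai}f_{a'}\longmapsto\sum_c\gamma^{a'}_{aci}\,w_c.$$
Define an $A$-linear map $\psi:F\to X$ by
$\psi(f_{a'})=\sum_{a,c,i}\gamma^{a'}_{aci}v_{aci}$. Then
$\psi(x_{ai}f_{a'})=\sum_c\gamma^{a'}_{aci}w_c$. So $\psi$ agrees with $\phi$
on $N_1$, and therefore on $N$.

\smallskip
\noindent\emph{Case (ii): $\phi$ has degree $0$.}
For $\kappa\in N_1$, write
$$\phi(\kappa)=\sum_j\alpha_j(\kappa)\,v_j
+\sum_{a,c,j}\gamma_{acj}(\kappa)\,v_{acj}.$$
Since $\phi$ is $A$-linear,
\begin{equation}\label{lin}
\phi(y_{cj}\kappa)=\alpha_j(\kappa)\,w_c,\qquad
\phi(x_{ai}\kappa)=\sum_c\gamma_{aci}(\kappa)\,w_c.
\end{equation}
The point is that the scalar $\alpha_j(\kappa)$ can be computed using either
value of $c$.

Fix $a$ and $g$, and let $\lambda_c$ be the coefficient of $w_c$ in
$\phi(m^g_{ac}f_{1-a})$. By \eqref{yp} and \eqref{lin},
$$\alpha_j(p_{ai})=\rho_{ij}^{\,2a}\lambda_0=\rho_{ij}^{\,2a+1}\lambda_1
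\qquad\text{whenever } i-j=g.$$
If $g\neq 0$, then $\lambda_0=\rho\lambda_1$ holds for at least two values of
$\rho$, so $\lambda_0=\lambda_1=0$. If $g=0$, we find that $\alpha_i(p_{ai})$
does not depend on $i$. Hence there are $\mu_0,\mu_1\in k$ with
\begin{equation}\label{alpha-p}
\alpha_j(p_{ai})=\delta_{ij}\,\mu_a.
\end{equation}

Next fix $g\neq 0$. The elements $m^g_{ac}f_a$ lie in $N$; let $\lambda_{ac}$
be the coefficient of $w_c$ in $\phi(m^g_{ac}f_a)$. By \eqref{yr} and
\eqref{lin},
$$\alpha_j(r_i)=\lambda_{00}-\rho_{ij}^2\lambda_{10}
=\rho_{ij}\lambda_{01}-\rho_{ij}^3\lambda_{11}
\qquad\text{whenever } i-j=g.$$
By Lemma \ref{paley}(\ref{four}) and the choice of the $\theta_i$, the
polynomial
$$\lambda_{00}-\lambda_{01}\rho-\lambda_{10}\rho^2+\lambda_{11}\rho^3$$
in $\rho$ has at least four roots. It is therefore zero, and so
$\alpha_j(r_i)=0$ for $i\neq j$. On the other hand,
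$y_{0i}r_i=m^0_{00}f_0-m^0_{10}f_1$ does not depend on $i$, and so neither
does $\alpha_i(r_i)$. Hence there is $\nu\in k$ with
\begin{equation}\label{alpha-r}
\alpha_j(r_i)=\delta_{ij}\,\nu.
\end{equation}

Define $\psi:F\to X$ by $\psi(f_0)=\nu u_0+\mu_1u_1$ and
$\psi(f_1)=\mu_0u_0$. Then $\psi(p_{ai})=\mu_av_i$ and $\psi(r_i)=\nu v_i$. In
view of \eqref{alpha-p} and \eqref{alpha-r}, after subtracting $\psi|_N$ from
$\phi$ we may assume that all the $\alpha_j$ vanish. The first formula in
\eqref{lin}, together with Lemma \ref{linear}, now gives $\phi(N_2)=0$. The
second formula then shows that all the $\gamma_{aci}$ vanish. Thus $\phi=0$.

\smallskip
\noindent\emph{Case (iii): $\phi$ has degree $-1$.}
Multiplication by $y_{0j}$ maps $X_0$ isomorphically onto the plane $W_j$
spanned by $v_{00j}$ and $v_{10j}$, and the sum of the $W_j$ is direct. For
every $\kappa\in N_1$ we have $\phi(y_{0j}\kappa)=y_{0j}\phi(\kappa)\in W_j$.

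Fix $i$ and choose $j\neq i$. There are at least three other pairs $(i',j')$
with $i'-j'=i-j$, and each of them has $j'\neq j$. By \eqref{yp}, the element
$y_{0j}p_{ai}$ is a multiple of $y_{0j'}p_{ai'}$ for any such pair. By
Remark \ref{three}, the element $y_{0j}r_i$ is a linear combination of the
elements $y_{0j'}r_{i'}$. So for $\kappa=p_{ai}$ and for $\kappa=r_i$,
$$y_{0j}\phi(\kappa)\in W_j\cap\sum_{j'\neq j}W_{j'}=0.$$
Hence $\phi(\kappa)=0$. These elements span $N_1$, so $\phi=0$.
\end{proof}

\section{Rigid Modules in Higher Dimensions}\label{sec4}

We first use Theorem \ref{basic} to produce rigid modules of finite length in
every positive dimension. We then convert them into modules of finite
projective dimension.

\begin{thm}\label{fl-main}
Let $d\geq 1$. Each of the following classes contains a local ring of
dimension $d$ which has a nonzero rigid module of finite length:
\begin{enumerate}
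\item\label{c1} Cohen-Macaulay domains essentially of finite type over $k$;
\item\label{c2} Gorenstein rings essentially of finite type over $k$;
\item\label{c3} Gorenstein domains with residue field $k$;
\item\label{c4} if $d\geq 2$, Gorenstein unique factorization domains with
residue field $k$.
\end{enumerate}
\end{thm}
\begin{proof}
For (\ref{c1}), we join the branches of $A$ into an irreducible curve. Since
$A$ is generated in degree one, its completion at the homogeneous maximal
ideal is
$$\widehat A=k\oplus V\oplus t^2L[[t]].$$
Let $h\in k[s]$ be a polynomial of degree $4q$ with distinct roots. The
$h$-adic completion of $k[s]$ is a product of $4q$ copies of $k[[h]]$. We
identify it with $L[[t]]$ in such a way that $h=t$. Put
$$D=k[s]\cap\widehat A,\qquad \n=D\cap hk[s].$$
For $n\geq 2$ we have $D/h^nk[s]\cong\widehat A/t^nL[[t]]$, and in particular
$D/\n=k$. Moreover $h^{2n}k[s]\subseteq\n^n\subseteq h^nk[s]$. So the
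$\n$-adic completion of $D$ is $\widehat A$. By Theorem \ref{basic} and
Lemma \ref{change}(\ref{compl}), $X$ is a rigid $D$-module killed by a power
of $\n$.

As $k[h^2]\subseteq D\subseteq k[s]$, the ring $D$ is a finitely generated
free $k[h^2]$-module. Hence $D^{\otimes d}$ is finite and free over a
polynomial ring in $d$ variables, and it is a subring of
$k[s_1,\dots,s_d]$. It is therefore a Cohen-Macaulay domain of dimension $d$,
finitely generated over $k$. Let $S_d$ be its localization at the maximal
ideal generated by the $d$ copies of $\n$. By parts (\ref{kun}) and
(\ref{compl}) of Lemma \ref{change}, $X^{\otimes d}$ is a rigid $S_d$-module
of finite length.

For (\ref{c2}), let $S=S_{d+1}$ and $Y=X^{\otimes(d+1)}$. The ring $S$ is a
quotient of a regular local ring, so it has a canonical module. By
Theorem \ref{canonical}, this module is isomorphic to an ideal. Multiplying
that ideal by a nonzero element of a high power of the maximal ideal, we get
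an ideal $J\cong\omega_S$ with $J\subseteq\Ann Y$. Then $S/J$ is Gorenstein of
dimension $d$ by Theorem \ref{canonical}, and $Y$ is rigid over it by
Lemma \ref{change}(\ref{quot}).

Finally, the completion $T$ of $S/J$ contains $k$, has residue field $k$ and
has depth $d$. By Theorem \ref{completions}, it is the completion of a local
domain $R$, which can be taken to be a unique factorization domain if
$d\geq 2$. The ring $R$ is Gorenstein of dimension $d$ because $T$ is. Two
applications of Lemma \ref{change}(\ref{compl}) show that $Y$ is a rigid
$R$-module of finite length. This proves (\ref{c3}) and (\ref{c4}).
\end{proof}

The module in the next proposition is the transpose of a syzygy, a
construction which goes back to Auslander and Bridger \cite{AB}.

\begin{propn}\label{transfer}
Let $R$ be a local ring, $Y\neq 0$ an $R$-module of finite length with minimal
free resolution $F_\bullet$, and $1\leq p\leq\depth R$. Set
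$$M=\coker(F_{p-1}^*\to F_p^*).$$
Then the following hold:
\begin{enumerate}
\item\label{t1} $\pd_R M=p$, and $M$ is locally free on the punctured
spectrum;
\item\label{t2} $\Ext^i_R(M,M)\cong\Ext^i_R(Y,Y)$ for $0<i<p$;
\item\label{t3} $\Tor^R_i(M,Y)\cong\Ext^{p-i}_R(Y,Y)$ for $0<i\leq p$.
\end{enumerate}
\end{propn}
\begin{proof}
Let $P_\bullet$ be the complex $0\to F_p\to\cdots\to F_0\to 0$. Since $Y$ has
finite length, $\Ext^i_R(Y,R)=0$ for $i<\depth R$. Hence
$$0\to F_0^*\to F_1^*\to\cdots\to F_p^*\to M\to 0$$
is exact. In other words, a shift of $P_\bullet^*$ is a minimal free
resolution of $M$. As $F_0\neq 0$, we get $\pd_R M=p$. After localizing at a
nonmaximal prime, $F_\bullet$ becomes split exact, and so $M$ becomes free.
This proves (\ref{t1}).

The complexes $\Hom_R(P_\bullet^*,P_\bullet^*)$ and
$\Hom_R(P_\bullet,P_\bullet)$ are isomorphic. So, writing $D(R)$ for the
derived category,
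$$\Ext^i_R(M,M)\cong\Hom_{D(R)}(P_\bullet,P_\bullet[i]).$$
The homology of $P_\bullet$ consists of $Y$ in degree $0$ and
$Z=\ker(F_p\to F_{p-1})$ in degree $p$. Thus there is an exact triangle
$$Z[p]\to P_\bullet\to Y\to Z[p+1].$$
For $n>p$ we have
$\Hom_{D(R)}(P_\bullet,Z[n])=H^n(\Hom_R(P_\bullet,Z))=0$. It follows that for
$i>0$,
$$\Hom_{D(R)}(P_\bullet,P_\bullet[i])\cong\Hom_{D(R)}(P_\bullet,Y[i])
=H^i(\Hom_R(P_\bullet,Y)).$$
The last group is $\Ext^i_R(Y,Y)$ whenever $i<p$, which gives (\ref{t2}).
Statement (\ref{t3}) follows from the isomorphism
$P_\bullet^*\otimes_RY\cong\Hom_R(P_\bullet,Y)$.
\end{proof}

Putting the last two results together yields the main theorem.

\begin{thm}\label{main}
Let $d\geq 2$. Each of the four classes in Theorem \ref{fl-main} contains a
local ring $R$ of dimension $d$ with the following property. For every $p$
with $2\leq p\leq d$, there is an $R$-module $M$, locally free on the
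punctured spectrum, such that
$$\pd_R M=p\qquad\text{and}\qquad\Ext^1_R(M,M)=0.$$
\end{thm}
\begin{proof}
Take $R$ and a nonzero rigid module $Y$ of finite length from
Theorem \ref{fl-main}. The ring is Cohen-Macaulay, so it has depth $d$. Apply
Proposition \ref{transfer}, with $i=1$ in part (\ref{t2}).
\end{proof}

By Lemma \ref{top} and the Auslander-Buchsbaum formula, a nonfree rigid module
of finite projective dimension $p$ always satisfies $2\leq p\leq\dim R$. So
every admissible pair $(p,d)$ occurs.

\section{Results on Tor and Endomorphism Rings}\label{sec5}

The vanishing of $\Ext^1_R(M,M)$ is tied to Tor-rigidity, to the depth of
endomorphism rings and to torsion in tensor products. We spell out what our
examples say about each.

\section*{Failure of Tor-rigidity}

By \cite[Theorem 2.1]{Jo}, the modules of Theorem \ref{main} cannot be
Tor-rigid. The construction exhibits the failure directly. For $p=2$ it gives
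an example of the kind found by Heitmann \cite{H1}, over a two-dimensional
Gorenstein unique factorization domain.

\begin{cor}\label{tor}
For $2\leq p\leq d$, there is a Gorenstein local unique factorization domain
$R$ of dimension $d$, a module $M$ of projective dimension $p$ and a module
$Y$ of finite length such that
$$\Tor^R_{p-1}(M,Y)=0\qquad\text{and}\qquad\Tor^R_p(M,Y)\neq 0.$$
\end{cor}
\begin{proof}
Let $R$, $Y$ and $M$ be as in the proof of Theorem \ref{main}. By
Proposition \ref{transfer}(\ref{t3}), the two modules are $\Ext^1_R(Y,Y)$ and
$\Hom_R(Y,Y)$.
\end{proof}

\section*{Depth of endomorphism rings}

Over a regular local ring, a reflexive module $M$ whose endomorphism ring
satisfies Serre's condition $(S_3)$ is free. This is a well-known consequence
of Jothilingam's theorem. Indeed, if $M$ is not free, we may localize so that
it is free on the punctured spectrum only, and then $\dim R\geq 3$. Counting
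depths in the exact sequence
$$0\to\End_R(M)\to M^{b}\to\Hom_R(\Omega M,M)\to\Ext^1_R(M,M)\to 0,$$
where $b$ is the number of generators of $M$, shows that the finite length
module $\Ext^1_R(M,M)$ vanishes. This criterion also fails for modules of
finite projective dimension.

\begin{cor}\label{endo}
For every $d\geq 5$, there is a Gorenstein local unique factorization domain
$R$ of dimension $d$ and a reflexive $R$-module $M$ of projective dimension
two such that $\End_R(M)$ satisfies $(S_3)$.
\end{cor}
\begin{proof}
Take $M$ from Theorem \ref{main} with $p=2$. It is locally free on the
punctured spectrum and has depth $d-2\geq 3$, so it is reflexive. Let
$b_0,b_1,b_2$ be its Betti numbers. Since $M$ is rigid, applying
$\Hom_R(-,M)$ to its minimal resolution gives an exact sequence
$$0\to\End_R(M)\to M^{b_0}\to M^{b_1}\to M^{b_2}.$$
By the depth lemma, $\depth\End_R(M)\geq 3$. At nonmaximal primes,
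$\End_R(M)$ is free over a Cohen-Macaulay ring.
\end{proof}

\section*{The conjecture of Huneke and Wiegand}

The conjecture of \cite{HW} on torsion in $M\otimes_RM^*$ asserts, in its
Gorenstein form, that a rigid torsion-free module over a one-dimensional
Gorenstein local domain is free. A rigid module of finite length always gives
a counterexample.

\begin{propn}\label{hw}
Let $R$ be a one-dimensional Gorenstein local ring and $Y\neq 0$ a rigid
module of finite length. Then $\Omega Y$ is rigid and torsion-free, but not
free.
\end{propn}
\begin{proof}
Consider $0\to\Omega Y\to F_0\to Y\to 0$ with $F_0$ free. Clearly $\Omega Y$
is torsion-free. If it were free, then $\pd_RY=1$, contrary to
Lemma \ref{top}. Since $R$ has injective dimension one, both outer terms of
the exact sequence
$$\Ext^1_R(Y,Y)\to\Ext^2_R(Y,\Omega Y)\to\Ext^2_R(Y,F_0)$$
vanish. The middle term is isomorphic to $\Ext^1_R(\Omega Y,\Omega Y)$.
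\end{proof}

So the case $d=1$ of Theorem \ref{fl-main}(\ref{c3}) implies the failure of
the conjecture, which was first shown in \cite{Ph} and \cite{CGI}.

\section{Examples and Questions}\label{sec6}

We begin with the size of the basic example.

\begin{exem}\label{size}
Take $q=19$, so that $I=\{1,4,5,6,7,9,11,16,17\}$. The ring $A$ has Hilbert
function $1,36,76,76,\dots$ and the module $X$ has Hilbert function $2,45,2$.
The module has two generators and $27$ relations, all linear. Over the
localization $R$ of $A\otimes A$ at its homogeneous maximal ideal,
Proposition \ref{transfer} applied to $X\otimes X$ gives a rigid module with a
minimal resolution of the form
$$0\to R^{4}\to R^{108}\to R^{b}\to M\to 0.$$
\end{exem}

We have not tried to minimize these numbers, but two generators are needed.

\begin{exem}
Let $(R,\m)$ be local of positive dimension and $J$ an $\m$-primary ideal.
Then $\Ext^1_R(R/J,R/J)\cong\Hom_R(J,R/J)$. This is nonzero, because $J\neq 0$
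maps onto $R/\m$ and $R/\m$ embeds in $R/J$.
\end{exem}

The ring $A$ of Example \ref{size} has $\binom{37}{2}-76=590$ independent
quadratic relations in $36$ variables, and the proof of Theorem \ref{basic}
depends on having many relations. It does not reach the case $n=1$ of
Jorgensen's question in its original form.

\begin{quest}\label{ci}
Is every rigid module of finite projective dimension over a local complete
intersection free?
\end{quest}

A negative answer by our method would have a further consequence. Suppose that
a complete intersection of dimension $d\geq 1$, containing a field, has a
nonzero rigid module of finite length. Divide by a regular sequence of length
$d-1$ in its annihilator, complete, and apply Theorem \ref{completions}. By
Lemma \ref{change} and Proposition \ref{hw}, the conjecture of Huneke and
Wiegand would then fail over a complete intersection domain. That case of the
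conjecture is left open in \cite{CGI}.

Over complete intersections, a module of finite projective dimension with
$\Ext^2_R(M,M)=0$ has projective dimension at most one
\cite[Proposition 2.5]{Jo}. Our argument controls only $\Ext^1$, so we ask how
long the gap can be over Gorenstein rings.

\begin{quest}
Given $p\geq 3$, is there a module $M$ of projective dimension $p$ over a
Gorenstein local ring with $\Ext^i_R(M,M)=0$ for all $0<i<p$?
\end{quest}

By Proposition \ref{transfer}, it would suffice to find a nonzero module of
finite length with the same vanishing over a Gorenstein ring of dimension at
least $p$.

The unique factorization domains in Theorem \ref{main} are supplied by
Theorem \ref{completions}, which does not guarantee excellence. The domains
$S_d$ are excellent, but they are not normal.

\begin{quest}
Is there a nonfree rigid module of finite projective dimension over a normal
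local domain essentially of finite type over a field?
\end{quest}

Lastly, we have found rigid modules of finite length and rigid modules of
finite projective dimension, but the construction does not combine the two
properties.

\begin{quest}
Over a local ring of positive dimension, can a nonzero module of finite length
and finite projective dimension be rigid?
\end{quest}

\end{document}
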